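# The exact integrability condition for monotone BSDEs with jumps in a general filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition on the size of the data for the well-posedness of multidimensional monotone BSDEs driven by a Brownian motion and a Poisson measure in a general filtration. It replaces the $L^p$ hypothesis of Kruse and Popier. We deduce the optimal moment condition, up to a constant factor. Under the corrected Kruse–Popier assumptions it is of the type $L^{1+c/\log\log L}$. We also determine exactly which Lipschitz conditions in the jump variable allow an $L^p$ theory for $p<2$.

## 1. Introduction

We study the $\mathbb R^d$-valued equation
$$Y_t=\xi+\int_t^T f(s,Y_s,Z_s,\psi_s)\,ds-\int_t^T Z_s\,dW_s-\int_t^T\!\!\int_U\psi_s(u)\,\tilde\pi(ds,du)-\int_t^T dM_s, \tag{1}$$
where $f$ is monotone in $y$ and Lipschitz in $(z,\psi)$, and $\pi$ has intensity $dt\,\mu(du)$. Put
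$$\eta=|\xi|+\int_0^T|f(t,0,0,0)|\,dt .$$

### Known results

*Systems with jumps.* Kruse and Popier [KP1] stated existence and uniqueness for data in $L^p$, $p>1$, with $f$ Lipschitz in $\psi$ for the norm of $L^2(\mu)$. Their proof had a gap for $p<2$. They repaired it in [KP2] by assuming the Lipschitz property for the norm of $L^1(\mu)+L^2(\mu)$. Yao [Y] treats finite $\mu$. Later papers allow Osgood-type or random coefficients, still with $L^p$ or weighted $L^p$ data; see [KS], [EE] and, without jumps, [ZLHF]. The $L^1$ theory of [BDHPS] needs strictly sublinear growth in $z$.

*Scalar Brownian equations.* Let $K$ be the Lipschitz constant in $z$. The condition $E[\eta\exp(\lambda\sqrt{2\log(1+\eta)})]<\infty$ suffices for $\lambda\ge K\sqrt T$ and does not suffice for smaller $\lambda$ [HT, BHT, FH, OKP]; see the survey [FHT]. Hu and Tang [HT] also characterise the existence of a nonnegative solution for generators $\alpha_t+\beta y+K|z|$, by local boundedness of a value process.

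Ren, Touzi and Yang [RTY] treat scalar Lipschitz generators under a weaker condition. They require *uniform* integrability of the data under the supremum of a family of Girsanov measures. They remark, without details, that their arguments carry over to systems. I take from them the idea of measuring the data and the solution by such a supremum.

### What is new

1. Theorem 1 gives a necessary and sufficient condition for well-posedness. It covers systems, jumps of infinite activity, a general filtration, and monotone generators of general growth.
2. The uniform integrability assumed in [RTY] is automatic once the supremum is finite (Proposition 6). This is what closes the gap between necessity and sufficiency, already for scalar Brownian equations.
3. Theorem 2 identifies all sufficient moment conditions when the jump kernels are bounded, as they are in [KP2]. The optimal condition is weaker than every $L^p$, $p>1$, and differs from the Brownian one.
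4. Theorem 3 shows that $L^p(\mu)+L^2(\mu)$ is exactly the right norm for the $L^p$ theory.

The horizon is deterministic and the structural constants are nonrandom. Osgood-type and random coefficients are not treated.

## 2. Setting and results

Fix $T<\infty$ and a filtration satisfying the usual conditions, with $\mathcal F=\mathcal F_T$. Quasi-left continuity is not assumed. The filtration carries a $k$-dimensional Brownian motion $W$, $k\ge1$, and a Poisson random measure $\pi$. The measure $\mu$ is $\sigma$-finite on a Borel subset $U$ of a Euclidean space, and may be zero. Stopping times take values in $[0,T]$, and localising sequences are a.s. eventually equal to $T$. Matrices carry the Frobenius norm, and $*$ denotes integration against a random measure.

By [JS, III.4.20 and III.4.24], each local martingale $X$ with $X_0=0$ decomposes uniquely as
$$X=Z\cdot W+\psi*\tilde\pi+M.$$
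Here $\langle M^c,W\rangle=0$, and $\psi$ is the conditional expectation of $\Delta X$ given the predictable $\sigma$-field of $\Omega\times[0,T]\times U$, under the measure $P(d\omega)\pi(\omega;dt,du)$. We call $(Z,\psi,M)$ the *components* of $X$. We allow $M$ to jump at atoms of $\pi$. We use the following consequences; the second is the conditional Jensen inequality.

* **(F1)** As matrices, $d[X^c]=ZZ^\top dt+d[M^c]$.
* **(F2)** If $\Xi(\omega,t,u,x)\ge0$ is predictable, and convex in $x$, then $E\iint\Xi(\psi)\,d\mu\,dt\le E\iint\Xi(\Delta X)\,d\pi$.
* **(F3)** If $H$ is predictable and $(|H||\Delta X|)*\pi$ is locally integrable, then $(H\cdot\Delta X)*\pi$ has compensator $\iint H\cdot\psi\,d\mu\,dt$.

Writing $[X]$ for the scalar bracket, we have in particular
$$E\int_t^T(|Z_s|^2+\|\psi_s\|_2^2)\,ds\le E([X]_T-[X]_t).\tag{2}$$

**The norm on $\psi$.** Fix $K\ge0$ and a nonempty set $\mathcal K\subset L^2(\mu)$ with $L:=\sup_{\mathcal K}\|\kappa\|_2<\infty$, such that
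$$\kappa,\kappa'\in\mathcal K,\quad s\in[0,1],\quad \gamma^2\le s\kappa^2+(1-s)\kappa'^2\quad\Longrightarrow\quad\gamma\in\mathcal K.\tag{3}$$
Put
$$N(\psi)=\sup_{\kappa\in\mathcal K}\int|\kappa||\psi|\,d\mu\ \le\ L\|\psi\|_2 .$$
For $1\le r\le2$ with conjugate exponent $r'$, the set $\mathcal K=\{\|\kappa\|_2\le K,\ \|\kappa\|_{r'}\le K\}$ gives $N=K\|\cdot\|_{L^r+L^2}$ by duality. The case $r=2$ is that of [KP1], and $r=1$ is that of [KP2]. Other examples are $\{|\kappa|\le\vartheta\}$ with $\vartheta\in L^2(\mu)$, and $\{0\}$.

**The generator.** It is defined for those $\psi\in L^1+L^2$ with $N(\psi)<\infty$. We assume that $f(t,y,z,\psi_t)$ is progressive whenever $\psi$ is predictable, and that the following hold for some $\alpha\ge0$.

* **(H1)** $f$ is continuous in $y$, and $(y-y')\cdot(f(t,y,z,\psi)-f(t,y',z,\psi))\le\alpha|y-y'|^2$.
* **(H2)** For each $r$, the process $w_r(t)=\sup_{|y|\le r}|f(t,y,0,0)|$ satisfies $\int_0^Tw_r\,dt<\infty$ a.s.
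* **(H3)** $|f(t,y,z,\psi)-f(t,y,z',\psi')|\le K|z-z'|+N(\psi-\psi')$.

Unlike the growth condition of [KP1, KP2], (H2) involves no expectation.

A *solution* consists of an adapted càdlàg process $Y$ and the components $(Z,\psi,M)$ of a local martingale $X$, such that $\int_0^T(N(\psi_t)+|f(t,Y_t,Z_t,\psi_t)|)\,dt<\infty$ a.s. and (1) holds.

**The norm on the data.** A *control* is a predictable pair $(\beta,\gamma)$ with $|\beta_t|\le K$, $\gamma_t\in\mathcal K$ and $\gamma\ge-\frac12$. It defines
$$\Theta=\beta\cdot W+\gamma*\tilde\pi,\qquad D=\mathcal E(\Theta),\qquad dQ=D_T\,dP .$$
By Lemma 4 below, $Q$ is a probability measure equivalent to $P$. Let $\mathcal Q$ be the set of these measures, and put
$$\|\zeta\|_*=\sup_{Q\in\mathcal Q}E_Q|\zeta| .$$
A process is of *class* $(\mathrm D^*)$ if it is of class (D) under each $Q\in\mathcal Q$. Set $c=\alpha+K^2/2+L^2$.

**Theorem 1.** *Assume (H1)–(H3).*

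*(i) If $\|\eta\|_*<\infty$, then (1) has exactly one solution with $Y$ of class $(\mathrm D^*)$. With suprema taken over stopping times, it satisfies*
$$\sup_\tau\|Y_\tau\|_*\le e^{cT}\|\eta\|_*,\qquad \lim_{m\to\infty}\sup_\tau\|Y_\tau1_{\{|Y_\tau|>m\}}\|_*=0 .$$
*If $(Y',Z',\psi',M')$ is the solution for other such data $(\xi',f')$, then*
$$\sup_\tau\|Y_\tau-Y'_\tau\|_*\le e^{cT}\Big\||\xi-\xi'|+\int_0^T|f-f'|(t,Y'_t,Z'_t,\psi'_t)\,dt\Big\|_* .$$

*(ii) If $\|\eta\|_*=\infty$, then the scalar equation with terminal value $|\xi|$ and generator $|f(t,0,0,0)|+K|z|+N(\psi)$ has no solution with $Y$ of class (D) under $P$.*

The equation in (ii) satisfies (H1)–(H3) and has the same $\eta$. So no weaker condition on $|\xi|$ and $|f(\cdot,0,0,0)|$ can replace $\|\eta\|_*<\infty$.

To state the moment condition, put $\chi_q(x)=(1+x)^q-1-qx$. For $\theta\ge1$ and $x\ge1$ define
$$\Lambda(\theta)=T\Big[\frac{\theta(\theta+1)}2K^2+\sup_{\kappa\in\mathcal K}\int\chi_{\theta+1}(|\kappa|)\,d\mu\Big],\qquad \Phi(x)=x\,\inf_{\theta\ge1}\big(xe^{\Lambda(\theta)}\big)^{1/\theta}.$$
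Call a Borel function $\Psi:[0,\infty)\to[0,\infty)$ *sufficient* if every equation satisfying (H1)–(H3) and $E\Psi(\eta)<\infty$ has a solution with $Y$ of class (D). By Theorem 1, this means exactly that $E\Psi(\eta)<\infty$ implies $\|\eta\|_*<\infty$ for every random variable $\eta\ge0$.

**Theorem 2.** *Suppose that $J:=\sup_{\mathcal K}\|\kappa\|_\infty<\infty$ and $K+J>0$. Then $\Psi$ is sufficient if and only if $\liminf_{x\to\infty}\Psi(x)/\Phi(x)>0$. Moreover:*

*(a) If $J=0$, then $\Phi(x)=e^{K^2T/2}\,x\exp(K\sqrt{2T\log x})$ for large $x$.*

*(b) If $J>0$, then as $x\to\infty$,*
$$\Phi(x)=x\exp\Big((\log(1+J)+o(1))\frac{\log x}{\log\log x}\Big).$$

Under the hypotheses of [KP2] we have $J\le K$, with equality if some set has $\mu$-measure in $(0,1]$. Their $L^p$ assumption can therefore be replaced by
$$E\big[\eta^{\,1+\lambda/\log\log\eta}\,;\ \eta>e^e\big]<\infty\qquad\text{for some }\lambda>\log(1+K).$$
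When $J=K$, no $\lambda<\log(1+K)$ works. The critical constant does not depend on $T$. Part (b) also shows that the classes $L\exp(\lambda\sqrt{2\log L})$ are insufficient for every $\lambda$ once $J>0$.

**Theorem 3.** *Let $1<p\le2$ and $q=p/(p-1)$. The function $x^p$ is sufficient if and only if $\mathcal K$ is bounded in $L^q(\mu)$, that is, if and only if $N\le C\|\cdot\|_{L^p+L^2}$ for some $C$. In that case, for $\eta\in L^p$, the solution of Theorem 1 satisfies*
$$E\Big[\sup_t|Y_t|^p+[X]_T^{p/2}\Big]\le C\,E\eta^p,\tag{4}$$
*and it is the only solution with $\sup_t|Y_t|\in L^p$.*

If $M$ and $\pi$ have no common jumps, then $[X]=\int|Z|^2dt+|\psi|^2*\pi+[M]$, and (4) is the estimate of [KP2].

Suppose $\mu$ has sets of arbitrarily small positive measure. Then a ball of $L^2(\mu)$ is unbounded in $L^q(\mu)$ for $q>2$. So for $p<2$ the original statement of [KP1] is false for such $\mu$. The same applies to the case $p<2$ of the existence theorem in the arXiv version of [KS], which also uses the $L^2(\mu)$ norm.

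Below, $C$ denotes constants that do not depend on the data or on the control.

## 3. The family $\mathcal Q$

**Lemma 4.** *For every control, $D$ is a positive martingale with $ED_T^2+ED_T^{-1}\le C$. Hence*
$$\|\zeta\|_*\le C\|\zeta\|_{L^2(P)},\qquad P(A)^2\le C\,Q(A).\tag{5}$$
*For $\theta\ge1$ we have $\sup_{\mathcal Q}ED_T^{1+\theta}=e^{\Lambda(\theta)}\in[1,\infty]$.*

*Proof.* Let $q\ge2$ or $q=-1$. If $\iint\chi_q(\gamma)\,d\mu\,dt<\infty$, Itô's formula gives
$$D^q=\mathcal E\big(q\beta\cdot W+((1+\gamma)^q-1)*\tilde\pi\big)\,\exp\int_0^\cdot\Big[\frac{q(q-1)}2|\beta|^2+\int\chi_q(\gamma)\,d\mu\Big]dt.\tag{6}$$
The first factor is a supermartingale. We have $\chi_2(\gamma)=\gamma^2$ and $\chi_{-1}(\gamma)=\gamma^2/(1+\gamma)\le2\gamma^2$. For $q\ge2$ we have $\chi_q(\gamma)\le\chi_q(|\gamma|)$. This gives all the upper bounds, also at stopping times, so $D$ is a true martingale. The Cauchy–Schwarz inequality gives (5).

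For bounded deterministic controls the first factor in (6) is a martingale. Taking $|\beta|=K$ and $\gamma=|\kappa|\wedge m$, and letting $m\to\infty$, gives the matching lower bound. ∎

We use Girsanov's theorem in the following form. It follows from $d(DV)=V_-\,dD+D_-\,d(V+[V,\Theta])$.

* **(G)** If $V$ is a semimartingale and $V+[V,\Theta]$ is a $P$-local submartingale, then $V$ is a $Q$-local submartingale. The same holds for supermartingales.

**Lemma 5.** *Given $n$ controls with densities $D^1,\dots,D^n$, there is a control with*
$$\sum_{i=1}^n(D^i_T)^2\le n\,e^{(K^2+L^2)T}D_T^2 .$$

*Proof.* Put $S=\frac1n\sum_i(D^i)^2$ and $s_i=(D^i_-)^2/(nS_-)$. These are predictable weights with sum one. Define
$$\beta=\sum_is_i\beta^i,\qquad 1+\gamma=\Big(\sum_is_i(1+\gamma^i)^2\Big)^{1/2}.$$
Then $|\beta|\le K$ and $\gamma\ge-\frac12$. The triangle inequality in the weighted space $\ell^2(s)$ gives $\gamma^2\le\sum_is_i(\gamma^i)^2$. So $\gamma_t\in\mathcal K$ by (3), and $(\beta,\gamma)$ is a control.

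Let $\Theta'=2\beta\cdot W+((1+\gamma)^2-1)*\tilde\pi$. By (6) with $q=2$,
$$dS=S_-\Big(d\Theta'+\sum_is_i(|\beta^i|^2+\|\gamma^i\|_2^2)\,dt\Big),\qquad d(D^2)=D_-^2\big(d\Theta'+(|\beta|^2+\|\gamma\|_2^2)\,dt\big).$$
Since $S_0=D_0=1$, we get $S\le e^{(K^2+L^2)T}\mathcal E(\Theta')$ and $\mathcal E(\Theta')\le D^2$. ∎

The next proof follows the Banach lattice principle that $2$-concavity forces order continuity [LT].

**Proposition 6.** *Let $\eta\ge0$ with $\|\eta\|_*<\infty$. Then $\|\eta1_{\{\eta>m\}}\|_*\to0$ as $m\to\infty$. If $|\zeta_n|\le\eta$ and $\zeta_n\to0$ in probability, then $\|\zeta_n\|_*\to0$.*

*Proof.* Suppose that $\|\eta1_{\{\eta>m\}}\|_*>\delta>0$ for all $m$. By monotone convergence we can choose $m_1<m_2<\cdots$ and controls such that
$$E[D^i_T\,\eta1_{A_i}]>\delta,\qquad A_i=\{m_i<\eta\le m_{i+1}\}.$$
The sets $A_i$ are disjoint, so Lemma 5 gives
$$n\delta\le E\Big[\eta\Big(\sum_{i\le n}(D^i_T)^2\Big)^{1/2}\Big]\le C\sqrt n\,\|\eta\|_* .$$
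This is false for large $n$. For the second claim, (5) gives $\|\zeta_n\|_*\le\|\eta1_{\{\eta>m\}}\|_*+C\,\||\zeta_n|\wedge m\|_{L^2(P)}$. ∎

## 4. A Kato-type inequality

The generator of a system cannot in general be removed by a change of measure. We show that one scalar change of measure nevertheless controls $|Y|$. The convexity terms in Itô's formula absorb the non-radial parts of $Z$ and $\psi$. The regularisation of $|y|$ is that of [BDHPS].

**Proposition 7.** *Let $Y=Y_0-\int_0^\cdot F\,dt+X$ be of class $(\mathrm D^*)$, where $X$ is a local martingale with components $(Z,\psi,M)$. Put $g=K|Z|+N(\psi)$. Let $h\ge0$ be progressive. Assume that $\int_0^T(|F|+g+h)\,dt<\infty$ a.s. and*
$$Y\cdot F\le|Y|\,(h+\alpha|Y|+g)\qquad dP\otimes dt\text{-a.e.}$$
*Put $\bar\eta=|Y_T|+\int_0^Th\,dt$.*

*(a) For each stopping time $\sigma$ and each $A\in\mathcal F_\sigma$, $\ \|1_AY_\sigma\|_*\le e^{cT}\|1_A\bar\eta\|_*$. In particular, $\bar\eta\le m$ implies $|Y|\le e^{cT}m$.*

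*(b) If $0<\delta\le1$ and $\|\bar\eta\|_*\le\delta^8$, then $P\big(\sup_t|Y_t|+\int_0^Tg\,dt>2\delta\big)\le C\delta$.*

*Proof.* Fix $\varepsilon>0$. Let
$$\rho(y)=(|y|^2+\varepsilon^2)^{1/2},\qquad B(y,x)=\rho(y+x)-\rho(y)-\nabla\rho(y)\cdot x.$$
Then $B$ is convex in $x$ and $0\le B\le2|x|$. Put $R=\rho(Y)$ and define the predictable quantities
$$r=R_-,\quad n=\frac{Y_-}r,\quad \zeta=Z^\top n,\quad a=\frac{|Z|^2-|\zeta|^2}{2r},\quad \varphi=\rho(Y_-+\psi)-r,\quad b=B(Y_-,\psi)=\varphi-n\cdot\psi .$$
Note that $|n|\le1$ and $a,b\ge0$.

*Step 1: pointwise inequalities.* Since $(r+\varphi)^2=r^2+2r\,n\cdot\psi+|\psi|^2$, we have the two identities
$$|Z|^2=|\zeta|^2+2ra,\qquad|\psi|^2=\varphi^2+2rb .$$
Hence, for any number $\kappa\ge0$,
$$K|Z|\le K|\zeta|+a+\tfrac12K^2r,\qquad\kappa|\psi|\le\kappa|\varphi|+b+\tfrac12\kappa^2r .$$
Set
$$\beta=K\frac{\zeta}{|\zeta|}1_{\{\zeta\ne0\}},\qquad\gamma=\kappa1_{\{\varphi\ge0\}}-(\kappa\wedge\tfrac12)1_{\{\varphi<0\}}.\tag{7}$$
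As $\varphi>-r$, we have $\kappa|\varphi|-\gamma\varphi\le(\kappa-\frac12)^+r\le\frac12\kappa^2r$. Therefore
$$K|Z|\le\beta\cdot\zeta+a+\tfrac12K^2r,\qquad\kappa|\psi|\le\gamma\varphi+b+\kappa^2r.\tag{8}$$

*Step 2: choice of $\kappa$.* By (3) and the separability of $L^2(\mu)$, there is a sequence $(\kappa_j)$ that is dense among the nonnegative elements of $\mathcal K$, with each $\kappa_j$ bounded and supported in a set of finite measure. By Fatou's lemma, $N(\psi)=\sup_j\int\kappa_j|\psi|\,d\mu$.

Let $\tau_i=T\wedge\inf\{t:\int_0^tN(\psi_s)\,ds\ge i\}$. By dominated convergence choose $m_i$ such that
$$\Big\|\int_0^{\tau_i}\Big(N(\psi_t)-\max_{j\le m_i}\int\kappa_j|\psi_t|\,d\mu\Big)dt\Big\|_{L^2(P)}\le\varepsilon2^{-i}.$$
For $t\in(\tau_{i-1},\tau_i]$, let $\kappa_t$ be the first $\kappa_j$ attaining this maximum. Then $v_t=N(\psi_t)-\int\kappa_t|\psi_t|\,d\mu$ is nonnegative, and $\|\int_0^Tv\,dt\|_*\le C\varepsilon$ by (5).

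With this $\kappa$, (7) defines a control. Let $Q$ be its measure. On each $[0,\tau_i]$, $\gamma$ is bounded and supported in a fixed set of finite $\mu$-measure. By (8),
$$G:=\beta\cdot\zeta+a+\int(\gamma\varphi+b)\,d\mu\ \ge\ g-v-(\tfrac12K^2+L^2)\,r.\tag{9}$$

*Step 3: Itô's formula.* We have $\nabla^2\rho(Y_-)=(I-nn^\top)/r$ and $\Delta R=n\cdot\Delta X+B(Y_-,\Delta X)$. Itô's formula and (F1) give
$$R+[R,\Theta]=R_0+\int n\cdot dX+\int(a+\beta\cdot\zeta-n\cdot F)\,dt+\big((1+\gamma)B(Y_-,\Delta X)\big)*\pi+(\gamma\,n\cdot\Delta X)*\pi+A'.$$
Here $A'$ is nondecreasing. It collects the contributions of $M^c$ and of the jumps outside the atoms of $\pi$.

The last three terms have finite variation, and their jumps are locally bounded by a multiple of $|\Delta X|$. So their variations are locally integrable. By (F2), applied on arbitrary predictable sets, the increments of the compensator of the first of them dominate those of $\iint(1+\gamma)b\,d\mu\,dt$. By (F3), the second has compensator $\iint\gamma\,n\cdot\psi\,d\mu\,dt$.

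Since $(1+\gamma)b+\gamma\,n\cdot\psi=b+\gamma\varphi$, it follows from (G) that $R-\int(G-n\cdot F)\,dt$ is a $Q$-local submartingale. By hypothesis, $n\cdot F\le h+\alpha R+|n|g$ a.e. Combining this with (9), we see that
$$e^{ct}R_t+\int_0^te^{cs}\big(h+v-(1-|n|)g\big)\,ds$$
is a $Q$-local submartingale. We localise, and then use class (D) for $R$ and monotone convergence for the integrals. This yields
$$|Y_\sigma|+E_Q\Big[\int_\sigma^T(1-|n|)g\,dt\,\Big|\,\mathcal F_\sigma\Big]\le e^{cT}E_Q\Big[\varepsilon+\bar\eta+\int_0^Tv\,dt\,\Big|\,\mathcal F_\sigma\Big].\tag{10}$$

*Step 4: proof of (a).* Given $Q'\in\mathcal Q$, use its control on $[0,\sigma]$ and the control (7) afterwards. The resulting measure belongs to $\mathcal Q$, agrees with $Q'$ on $\mathcal F_\sigma$, and has the same conditional expectations given $\mathcal F_\sigma$ as $Q$. Integrating (10) over $A$ against it gives
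$$E_{Q'}[1_A|Y_\sigma|]\le e^{cT}(\|1_A\bar\eta\|_*+C\varepsilon).$$
Let $\varepsilon\to0$ and take the supremum over $Q'$. For the last claim of (a), take $\sigma=t$ and $A=\{|Y_t|\ge m'\}$ with $m'>e^{cT}m$. This forces $\|1_A\|_*=0$.

*Step 5: proof of (b).* Take $\varepsilon=\delta^4$ and $\Omega_0=\{\sup_t|Y_t|\le\varepsilon\}$. Since $P\in\mathcal Q$, part (a) at the first time $|Y|$ exceeds $\varepsilon$ gives $P(\Omega_0^c)\le C\delta^4$.

On $\Omega_0$ we have $|n|\le2^{-1/2}$. So (10) with $\sigma=0$ gives $E_Q[1_{\Omega_0}\int_0^Tg\,dt]\le C\delta^4$. The event $\Omega_0\cap\{\int_0^Tg\,dt>\delta\}$ therefore has $Q$-probability at most $C\delta^3$. By (5), its $P$-probability is at most $C\delta$. ∎

## 5. Proof of Theorem 1

### Estimates and uniqueness

By (H1) and (H3), Proposition 7 applies to any solution of class $(\mathrm D^*)$, with $h=|f(\cdot,0,0,0)|$. It also applies to $Y-Y'$, with $h=|f-f'|(\cdot,Y',Z',\psi')$. This gives both estimates.

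For equal data we get $Y=Y'$. Then $X-X'$ is a continuous local martingale of finite variation, hence zero, and the components agree.

### Existence

Replacing $Y_t$ by $e^{\alpha t}Y_t$, we may assume $\alpha=0$.

*Step 1: $\eta$ is bounded and $f$ is Lipschitz in $y$.* Given square-integrable $(y,z,\phi)$, put
$$Y_t=E\Big[\xi+\int_t^Tf(s,y_s,z_s,\phi_s)\,ds\,\Big|\,\mathcal F_t\Big],$$
and take $(Z,\psi)$ from the components of its martingale part. By (2) and $N\le L\|\cdot\|_2$, this is the usual $L^2$ contraction on short time intervals. It yields a solution with $\sup_t|Y_t|$ and $X_T$ in $L^2$. By (5), $Y$ is of class $(\mathrm D^*)$.

*Step 2: $\eta\le m$, and $E\int_0^Tw_r\,dt<\infty$ for $r=e^{cT}m$.* We use the Yosida approximation [B, Proposition 2.6]. Let $x_\lambda$ be the unique solution of $x-\lambda f(t,x,z,\psi)=y$, and put
$$f_\lambda(t,y,z,\psi)=(x_\lambda-y)/\lambda=f(t,x_\lambda,z,\psi).$$
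Then $f_\lambda$ is monotone and Lipschitz in $y$, and $|f_\lambda|\le|f|$. If $x'_\lambda$ corresponds to $(z',\psi')$, monotonicity gives $|x_\lambda-x'_\lambda|\le\lambda(K|z-z'|+N(\psi-\psi'))$. So $f_\lambda$ satisfies (H3).

Step 1 gives solutions $Y^\lambda$, and $|Y^\lambda|\le r$ by Proposition 7(a). Itô's formula for $|Y^\lambda|^2$ and (2) give $\sup_\lambda E[X^\lambda]_T<\infty$. Hence the family
$$H^\lambda=w_r+K|Z^\lambda|+N(\psi^\lambda)$$
is uniformly integrable on $\Omega\times[0,T]$.

Put $u_1=f_\lambda(t,Y^\lambda,Z^\nu,\psi^\nu)$ and $u_2=f_\nu(t,Y^\nu,Z^\nu,\psi^\nu)$. Both have norm at most $H^\nu$. Monotonicity of $f$ at the points $Y^\lambda+\lambda u_1$ and $Y^\nu+\nu u_2$ gives the first bound in
$$(Y^\lambda-Y^\nu)\cdot(u_1-u_2)\le\min\{(\lambda+\nu)(H^\nu)^2,\ 4rH^\nu\},$$
and the second bound is trivial. By uniform integrability, the right side tends to $0$ in $L^1(dP\otimes dt)$ as $\lambda,\nu\to0$. Itô's formula for $|Y^\lambda-Y^\nu|^2$, together with (H3), (2) and Gronwall's lemma, now gives
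$$\sup_tE|Y^\lambda_t-Y^\nu_t|^2+E[X^\lambda-X^\nu]_T\to0 .$$

So $X^\lambda$ converges to a square-integrable martingale $X$, with components $(Z,\psi,M)$. Along a sequence, $(Y^\lambda,Z^\lambda,\psi^\lambda)$ converges a.e. to a limit $(Y,Z,\psi)$, the last entry in $L^2(\mu)$. Along the solutions we have $|x_\lambda-Y^\lambda|\le\lambda H^\lambda\to0$. Hence the drivers converge a.e. to $f(t,Y,Z,\psi)$, and in $L^1$ by uniform integrability. Passing to the limit in (1) gives a solution with $|Y|\le r$ and $X$ square integrable.

*Step 3: approximation of general data.* Let $r_j=2je^{cT}$, and choose $m_j$ with $P(\int_0^Tw_{r_j}dt\ge m_j)\le2^{-j}$. Put
$$\sigma_j=T\wedge\inf\Big\{t:\int_0^t|f(s,0,0,0)|\,ds\ge j\ \text{ or }\int_0^tw_{r_j}\,ds\ge m_j\Big\}.$$
Almost surely, $\sigma_j=T$ for all large $j$. Step 2 gives bounded solutions $Y^j$ for the data $\xi^j=\xi1_{\{|\xi|\le j\}}$ and $f^j=1_{\{t\le\sigma_j\}}f$.

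Fix $i,j$ and let $\sigma=\sigma_i\wedge\sigma_j$. Proposition 7(a), applied to $Y^i$ and to $Y^j$ with $A=\{\sigma<T\}$, gives
$$\|Y^i_\sigma-Y^j_\sigma\|_*\le\varepsilon_{ij}:=\|\xi^i-\xi^j\|_*+2e^{cT}\|\eta1_{\{\sigma<T\}}\|_* .$$
By Proposition 6, $\varepsilon_{ij}\to0$ as $i,j\to\infty$.

The two generators agree up to $\sigma$. So the stopped process $(Y^i-Y^j)^\sigma$ satisfies the hypotheses of Proposition 7 with $h=0$. For any stopping time $\tau$,
$$|Y^i_\tau-Y^j_\tau|\le|(Y^i-Y^j)_{\tau\wedge\sigma}|+1_{\{\sigma<\tau\}}(|Y^i_\tau|+|Y^j_\tau|).$$
Applying part (a) to each term gives
$$\sup_\tau\|Y^i_\tau-Y^j_\tau\|_*\le(e^{cT}+1)\,\varepsilon_{ij}.\tag{11}$$

Pass to a subsequence, relabelled, with $\varepsilon_{j,j+1}\le2^{-8j}$. Define
$$S=|Y^1|+\sum_j|Y^{j+1}-Y^j|,\qquad\Delta^l=\sum_{j\ge l}\big(K|Z^{j+1}-Z^j|+N(\psi^{j+1}-\psi^j)\big).$$
Apply Proposition 7(b) to the stopped differences with $\delta=2^{-j}$. Since $\sigma_j=T$ eventually, the Borel–Cantelli lemma shows that, almost surely, the series $S$ converges uniformly in $t$ and $\int_0^T\Delta^1dt<\infty$.

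Thus $Y^j$ converges uniformly to a càdlàg process $Y$ with $Y_T=\xi$, and $\Delta^l\to0$ a.e. By (11) and Fatou's lemma, $\sup_\tau\|Y_\tau-Y^j_\tau\|_*\to0$. Each $Y^j$ is bounded, so $Y$ has the uniform integrability stated in (i). In particular $Y$ is of class $(\mathrm D^*)$.

*Step 4: the limit is a solution.* Let $F^j=f^j(t,Y^j,Z^j,\psi^j)$. If $j\ge l$ and $\sigma_j=T$, then $|F^j-f(t,Y^j,Z^l,\psi^l)|\le\Delta^l$. By continuity in $y$, the sequence $F^j$ is Cauchy a.e., and its limit $F$ satisfies
$$|F-f(t,Y,Z^l,\psi^l)|\le\Delta^l.\tag{12}$$
Also,
$$\bar F:=\sup_j|F^j|\le w_{\sup S}+K|Z^1|+N(\psi^1)+\Delta^1,$$
which is a.s. integrable in time. So $X^j\to X:=Y-Y_0+\int F\,dt$ uniformly, almost surely.

Let $\theta_m=T\wedge\inf\{t:S_t+\int_0^t\bar F\,ds\ge m\}$. On $[0,\theta_m]$, every $|X^j|$ is bounded by $2m+S_0+S_{\theta_m}$, which is integrable by (11). Hence $X$ is a local martingale, and
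$$E\sup_{t\le\theta_m}|X^j_t-X_t|\to0 .$$
Let $(Z,\psi,M)$ be the components of $X$. By Davis's inequality, $[X^j-X]_T\to0$ in probability. So $Z^j\to Z$ in measure.

Now let $\mu(A)<\infty$, and let $\theta$ be the minimum of $\theta_m$ and the time of the $i$-th atom of $\pi$ with mark in $A$. By (F2),
$$E\int_0^\theta\!\!\int_A|\psi^j-\psi|\,d\mu\,dt\le2i\,E\sup_{t\le\theta_m}|X^j_t-X_t|\to0 .$$
So along a further subsequence, $Z^j\to Z$ and $\psi^j\to\psi$ almost everywhere. Fatou's lemma gives $K|Z-Z^l|+N(\psi-\psi^l)\le\Delta^l$. In particular $\int_0^TN(\psi)\,dt<\infty$. With (12) we get $|F-f(t,Y,Z,\psi)|\le2\Delta^l\to0$. This proves (i).

### Necessity

We adapt the supermartingale argument of [HT]. Suppose the equation in (ii) has a solution of class (D). Its generator is nonnegative, so $Y$ is a supermartingale, and therefore $Y\ge0$. Put $V=Y+\int_0^\cdot|f(s,0,0,0)|\,ds$, so that $V_T=\eta$.

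First take a control with $\gamma$ bounded and supported in a fixed set of finite measure. By (F3), $V+[V,\Theta]$ is a local martingale plus
$$\int_0^\cdot\Big(\beta\cdot Z+\int\gamma\psi\,d\mu-K|Z|-N(\psi)\Big)dt,$$
which is nonincreasing. By (G), $V$ is a nonnegative $Q$-local supermartingale. Hence $E_Q\eta\le E_QY_0=EY_0$.

For a general control, replace $\gamma$ by $\gamma1_{\{|\gamma|\le m\}}1_{U_m}$, where $U_m\uparrow U$ and $\mu(U_m)<\infty$. We have
$$\log D_T=(\beta\cdot W)_T-\tfrac12\int_0^T|\beta|^2dt+(\log(1+\gamma)*\tilde\pi)_T+\iint(\log(1+\gamma)-\gamma)\,d\mu\,dt .$$
For $\gamma\ge-\frac12$, $|\log(1+\gamma)|\le2|\gamma|$ and $|\log(1+\gamma)-\gamma|\le2\gamma^2$. So the truncated densities converge to $D_T$ in probability. Fatou's lemma gives $\|\eta\|_*\le EY_0<\infty$, a contradiction. ∎

**Remarks.** Let $K>0$, $k=1$ and $\mathcal K=\{0\}$.

1. *The constant is attained for systems.* In $\mathbb R^2=\mathbb C$, the process $Y_t=\exp(K^2(T-t)/2+iKW_t)$ solves the equation with $f=-iKz$. Here $|\xi|=1$ and $|Y_0|=e^{K^2T/2}$. So the scalar estimate of [RTY], which has constant $1$, fails for systems.
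2. *Class $(\mathrm D^*)$ cannot be replaced by class (D).* Take $f=Kz$ and $\xi=0$. Then $Y_t=(1-t/T)^K\,\mathcal E(\int_0^\cdot(T-s)^{-1}dW_s)_t$, with $Y_T=0$, is a nonzero solution. It is of class (D), because it is so on each $[0,T-\delta]$ and $E[Y_\tau;\tau>T-\delta]\le(\delta/T)^K$.

## 6. Proof of Theorem 2

Write $x=e^\ell$, $j=\log(1+J)$, and
$$a(\ell)=\log\frac{\Phi(x)}x=\inf_{\theta\ge1}\frac{\ell+\Lambda(\theta)}\theta .$$
For $q\ge2$ and $0\le y\le J$ we have
$$\tfrac12q(q-1)y^2\le\chi_q(y)\le\tfrac12q(q-1)(1+J)^{q-2}y^2.$$
Hence $C^{-1}\theta^2\le\Lambda(\theta)\le C\theta^2e^{j\theta}$. Since $\Lambda$ is lower semicontinuous, the infimum is attained. The function $a$ is nondecreasing and tends to infinity. Taking for $\theta$ a small multiple of $\log\ell$, we find $c_1>0$ such that
$$\ell/a(\ell)\ge c_1\log\ell\qquad\text{for large }\ell.\tag{13}$$

**Sufficiency.** For large integers $n$, let $\theta_n$ attain the infimum defining $a(n)$. Then $\theta_n\ge n/a(n)\ge c_1\log n$. Put $m=2/c_1$. Lemma 4 and Markov's inequality give, for each $Q\in\mathcal Q$,
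$$Q(D_T>e^{a(n)+m})\le e^{\Lambda(\theta_n)-\theta_n(a(n)+m)}=e^{-n-m\theta_n}\le e^{-n}n^{-2}.$$
Let $A_n=\{e^n\le\eta<e^{n+1}\}$. Splitting according to whether $D_T\le e^{a(n)+m}$, we get
$$E_Q[\eta1_{A_n}]\le e^mE[\Phi(\eta)1_{A_n}]+e\,n^{-2}.$$
Now sum over large $n$. If $\liminf\Psi/\Phi>0$ and $E\Psi(\eta)<\infty$, this gives $\|\eta\|_*<\infty$.

**Necessity.** We first prove the following claim by exponential tilting.

*Claim. There is a constant $m'$ such that, for every large $\ell$, some $Q\in\mathcal Q$ satisfies $Q(\log D_T\ge a(\ell)-m')\ge e^{-\ell}$.*

Write $a=a(\ell)$. Consider controls with $\beta$ constant, $|\beta|=K$, and with $\gamma\ge0$ deterministic and piecewise constant in time. For these,
$$\Gamma(\theta):=\log E_QD_T^\theta=\frac{\theta(\theta+1)}2K^2T+\iint\chi_{\theta+1}(\gamma)\,d\mu\,dt .$$
Each $\Gamma$ is smooth, convex and nonnegative on $[0,\infty)$, with $\Gamma(0)=0$. Subdividing the time interval shows that these functions form a convex set. Their supremum on $[1,\infty)$ is $\Lambda$.

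By the definition of $a$, $\Lambda(\theta)\ge\theta a-\ell$ for all $\theta\ge1$. The expression $\Gamma(\theta)-\theta a+\ell$ is affine in $\Gamma$, and is convex and continuous in $\theta$ on the compact interval $[1,\ell]$. So the minimax theorem [F] allows us to exchange $\min_\theta$ and $\sup_\Gamma$. It gives a single control with
$$\Gamma(\theta)\ge\theta a-\ell-1\qquad(1\le\theta\le\ell).\tag{14}$$

Put $b=8j+4$, $m=b+4/c_1$ and $s=a-m$. By convexity and (14),
$$\Gamma'(1)\le\Gamma(2)\le\Lambda(2),\qquad \Gamma'(\ell)\ge\Gamma(\ell)/\ell\ge a-2.$$
So for large $\ell$ there is $\theta\in[1,\ell]$ with $\Gamma'(\theta)=s$.

Let $V=\log D_T$ and $d\tilde Q=e^{\theta V-\Gamma(\theta)}dQ$. Under $\tilde Q$, the variable $V$ is infinitely divisible. It has mean $s$ and variance $v=\Gamma''(\theta)$, and its Lévy measure is carried by $[0,j]$.

For $t=\log(1+\gamma)\in[0,j]$ and $q=\theta+1\ge2$,
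$$te^{qt}-(e^t-1)\ge te^{qt}(1-e^{-t})\ge e^{-j}\,t^2e^{qt}.$$
The left side is the jump integrand of $\Gamma'(\theta)$, and $t^2e^{qt}$ is that of $\Gamma''(\theta)$. The Gaussian parts satisfy the same comparison. Hence $v\le e^js\le\ell$ for large $\ell$, by (13).

Next we show that
$$\tilde Q(|V-s|\le b)\ge1/\ell.\tag{15}$$
If $v\le b^2/2$, this follows from Chebyshev's inequality. Otherwise, write $V-s$, in law, as a sum of $n$ centred i.i.d. variables $\zeta_i$. The fourth cumulant of $V$ is at most $j^2v$. So by Cauchy–Schwarz,
$$nE|\zeta_1|^3\le v^{1/2}(j^2v+3v^2/n)^{1/2}\longrightarrow jv .$$
By the Berry–Esseen theorem, with constant $1$, the distribution function of $(V-s)/\sqrt v$ is within $j/\sqrt v$ of the standard normal one. The normal density exceeds $1/8$ on $[-\sqrt2,\sqrt2]$, and $b/\sqrt v<\sqrt2$. So the probability in (15) is at least $(b/4-2j)/\sqrt v=v^{-1/2}\ge1/\ell$.

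Undoing the tilt in (15) gives
$$Q(V\ge s-b)\ge\ell^{-1}\exp\big(\Gamma(\theta)-\theta a+4\theta/c_1\big).$$
If $\theta\le\ell/(2a)$, the exponent is at least $-\ell/2$. Otherwise $\theta\ge\frac12c_1\log\ell$ by (13), and by (14) the exponent is at least $-\ell-1+2\log\ell$. In both cases the right side is at least $e^{-\ell}$ for large $\ell$. This proves the claim, with $m'=m+b$.

The probability space is nonatomic, since it carries $W$. So for each large $x$ we can choose $A_x\subset\{D_T\ge e^{-m'}\Phi(x)/x\}$ with $Q(A_x)=1/x$. Then
$$\|x1_{A_x}\|_*\ge1,\qquad P(A_x)\le e^{m'}/\Phi(x).$$

Suppose $\liminf\Psi/\Phi=0$. Choose large increasing $x_i\ge2^i$ with $\Psi(x_i)\le2^{-i}\Phi(x_i)$, and put $\eta=\sup_ix_i1_{A_{x_i}}$. Since $\Phi(x)\ge x$, the Borel–Cantelli lemma shows that $\eta$ is a.s. finite. Moreover,
$$E\Psi(\eta)\le\Psi(0)+\sum_i\Psi(x_i)P(A_{x_i})<\infty .$$
But $\|\eta1_{\{\eta\ge x_i\}}\|_*\ge1$ for all $i$, so $\|\eta\|_*=\infty$ by Proposition 6. Thus $\Psi$ is not sufficient.

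**Asymptotics.** If $J=0$, then $\Lambda(\theta)=K^2T\theta(\theta+1)/2$, and direct minimisation gives (a).

Let $J>0$. For each $J'\in(0,J)$, some $\kappa\in\mathcal K$ has $\mu(|\kappa|>J')>0$, and then $\Lambda(\theta)\ge T\mu(|\kappa|>J')\chi_{\theta+1}(J')$. With the upper bound on $\Lambda$, this gives $\theta^{-1}\log\Lambda(\theta)\to j$. Also, $\Lambda(\theta)/\theta=\sup_\Gamma\Gamma(\theta)/\theta$ is nondecreasing.

For $\delta\in(0,1)$ put $\theta_\pm=(1\pm\delta)(\log\ell)/j$. Then $\Lambda(\theta_-)=o(\ell)$, and $\Lambda(\theta_+)\ge\ell$ for large $\ell$. Treating $\theta\le\theta_+$ and $\theta\ge\theta_+$ separately for the lower bound, we obtain
$$\ell/\theta_+\le a(\ell)\le(1+o(1))\,\ell/\theta_- .$$
Letting $\delta\to0$ gives (b). ∎

## 7. Proof of Theorem 3

For $x\ge0$ we have $x^q\le\chi_q(x)\le C(x^2+x^q)$. By Lemma 4, $\mathcal K$ is therefore bounded in $L^q(\mu)$ if and only if the densities $D_T$ are bounded in $L^q(P)$.

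Suppose the densities are unbounded. Choose $\zeta_n\ge0$ with $\|\zeta_n\|_p\le2^{-n}$ and $\|\zeta_n\|_*\ge n$. Then $\eta=\sum_n\zeta_n$ lies in $L^p$ and $\|\eta\|_*=\infty$. So $x^p$ is not sufficient.

Suppose the densities are bounded. Then $\|\cdot\|_*\le C\|\cdot\|_p$ by Hölder's inequality. So $x^p$ is sufficient, and $\sup_t|Y_t|\in L^p$ implies class $(\mathrm D^*)$. This gives the uniqueness claim.

It remains to prove (4), for which we follow the scheme of [KP2]. We may take $\alpha=0$. By Fatou's lemma it suffices to treat the approximations $Y^j$ of Section 5. So assume that $Y$ is bounded and $X$ is square integrable. Keep the notation $\rho,R,r,g$ of Section 4, and put $h=|f(\cdot,0,0,0)|$, $R_*=\sup_tR_t$ and $c_p=p(p-1)/2$.

Define $B_p$ from $\rho^p$ as $B$ was defined from $\rho$. Since $\nabla^2(\rho^p)\ge2c_p\rho^{p-2}I$,
$$B_p(y,x)\ge c_p|x|^2(\rho(y)+|x|)^{p-2}.\tag{16}$$
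Put
$$A=c_p\int r^{p-2}\,d[X^c]+\sum B_p(Y_-,\Delta X),\qquad \mathcal I=p\int r^{p-2}\,Y_-\cdot dX .$$
Then $\mathcal I$ is a martingale, and Itô's formula gives
$$R_t^p+A_T-A_t\le R_T^p+p\int_t^TR^{p-1}(h+g)\,ds-(\mathcal I_T-\mathcal I_t).\tag{17}$$
In particular $EA_T<\infty$.

Apply Young's inequality with exponents $(2,2)$ when $|x|\le r$, and with exponents $(p,q)$ when $|x|>r$. By (16), for all $\delta>0$ and $\kappa\ge0$,
$$r^{p-1}\kappa|x|\le\delta B_p(Y_-,x)+C_\delta\,r^p(\kappa^2+\kappa^q).$$
Put $x=\psi(u)$, integrate against $\mu$, and take the supremum over $\mathcal K$, which is bounded in $L^2\cap L^q$. Similarly, $r^{p-1}K|Z|\le\delta c_pr^{p-2}|Z|^2+C_\delta r^p$. With (F1) and (F2) this yields
$$p\,E\int_t^TR^{p-1}g\,ds\le\tfrac12E(A_T-A_t)+C\,E\int_t^TR^p\,ds .$$
Now (17) and Gronwall's lemma give
$$EA_T+E\int_0^TR^{p-1}g\,ds\le C\,\Sigma,\qquad\Sigma:=E\Big[R_T^p+R_*^{p-1}\int_0^Th\,ds\Big].$$

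Since $|\Delta X|\le2R_*$, (16) gives $[X]_T\le CR_*^{2-p}A_T$. By Davis's inequality,
$$E\sup_t|\mathcal I_t|\le C\,E\big[R_*^{p/2}A_T^{1/2}\big]\le\tfrac14ER_*^p+C\,EA_T .$$
Taking the supremum in (17) gives $ER_*^p\le C\Sigma$. By Young's inequality, $E[X]_T^{p/2}\le C\,E(R_*^p+A_T)\le C\Sigma$.

One more use of Young's inequality absorbs the factor $R_*^{p-1}$ in $\Sigma$ and gives $\Sigma\le C\,E(\eta+\varepsilon)^p$. Letting $\varepsilon\to0$ proves (4). ∎
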